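# A short proof that Quillen adjunctions induce adjunctions of quasicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazel-Gee proved that a Quillen adjunction induces a canonical adjunction of underlying quasicategories, assuming only finite limits and colimits and no functorial factorizations. We give a short proof. Every object of a model category has a semisimplicial resolution that is cofinal among all cofibrant objects mapping to it. Left Kan extension from the cofibrant objects can therefore take the place of a cofibrant replacement functor. This reduces the theorem to the formal case of adjoint functors that preserve all weak equivalences.

## 1. Introduction

### The theorem

A *model category* has finite limits and colimits and satisfies the two-out-of-three, retract, lifting and factorization axioms. Factorizations need not be functorial. We identify categories with their nerves and handle size by universes.

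A *relative category* $A$ is a category with a wide subcategory of weak equivalences. As in [MG16], its *underlying quasicategory* $\operatorname{uq}A$ is obtained by taking the hammock localization, applying $\mathrm{Ex}^\infty$ to each hom-object, and taking the coherent nerve. This is functorial for functors that preserve weak equivalences.

Let $F:C\rightleftarrows D:G$ be a Quillen adjunction. Write $C^c\subset C$ and $D^f\subset D$ for the full subcategories of cofibrant and fibrant objects. By Ken Brown's lemma, the restrictions $F^c:C^c\to D$ and $G^f:D^f\to C$ preserve weak equivalences.

The *collage* $M$ of the adjunction consists of disjoint full copies of $C$ and $D$, with
$$M(x,y)=D(Fx,y)\cong C(x,Gy),\qquad M(y,x)=\varnothing\qquad (x\in C,\ y\in D).$$
Its weak equivalences are those of $C$ and those of $D$. Let $M^c$, $M^f$ and $M^{cf}$ be the full relative subcategories on $C^c\sqcup D$, $C\sqcup D^f$ and $C^c\sqcup D^f$, respectively.

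Sending $C$ to $0$ and $D$ to $1$ gives a map $p:\operatorname{uq}M\to\Delta^1$. A hammock that passes from $C$ to $D$ cannot return, so the fibers of $p$ are exactly $\operatorname{uq}C$ and $\operatorname{uq}D$.

Recall that an *adjunction* between two quasicategories is a map to $\Delta^1$, with these as fibers, that is both a cocartesian and a cartesian fibration [HTT, Definition 5.2.2.1].

**Theorem.**

1. *The maps $\operatorname{uq}C^c\to\operatorname{uq}C$ and $\operatorname{uq}D^f\to\operatorname{uq}D$ are equivalences.*
2. *The map $p:\operatorname{uq}M\to\Delta^1$ is an adjunction between $\operatorname{uq}C$ and $\operatorname{uq}D$. Under the equivalences in (1), its left adjoint is $\operatorname{uq}(F^c)$ and its right adjoint is $\operatorname{uq}(G^f)$.*
3. *The map $\operatorname{uq}M^{cf}\to\operatorname{uq}M$ is an equivalence over $\Delta^1$.*

Parts (1) and (2) give [MG16, Theorem 2.1]. The adjunction is canonical, since the definition of $p$ involves no choices. Part (3) identifies it with the adjunction constructed in [MG16], which is $\operatorname{uq}M^{cf}\to\Delta^1$.

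### Previous proofs

Quillen [Q67] proved the statement for homotopy categories. Lurie [HTT, Proposition 5.2.4.6] treated simplicial Quillen adjunctions. For the general case we know of the following proofs.

- **Mazel-Gee [MG16]** computes the mapping spaces of $\operatorname{uq}M^{cf}$, using a three-arrow calculus and the Dwyer–Kan theory of function complexes [DK80]. Part (1) has a separate proof, using Rezk nerves and a contractibility theorem of Hinich.
- **Hinich [H16, Proposition 1.5.1]** also uses the Dwyer–Kan description of mapping spaces. He proves (1) through complete Segal spaces, by showing that the category of resolutions of each chain of morphisms is connected, simply connected and acyclic.
- **Mazel-Gee [MG21, Theorem 1.1]** treats the more general case of model $\infty$-categories. He avoids computing mapping spaces, and instead uses model structures on the categories $\operatorname{Fun}([n],C)$ and a fiberwise localization theorem based on lax colimits.
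- **Cisinski [C19, Theorem 7.5.30]** also allows $\infty$-categories as input. He shows that derived functors are absolute Kan extensions and applies a formal argument of Maltsiniotis [M07]. The last step is short, but the first rests on the calculus of fractions and the theory of $\infty$-categories with weak equivalences and fibrations [C19, §§7.2–7.5].

Hinich [H20] later proposed localizing the whole collage as the definition of a derived adjunction. His existence criterion takes both (1) and the existence of a suitable Kan extension as hypotheses.

### What is new

The theorem is known; the contribution is the proof. It has three steps.

- An elementary lifting argument gives each object $x\in C$ a resolution that is cofinal in the entire slice $C^c_{/x}$ (Lemma 1).
- The pointwise formula for Kan extensions then shows that deleting the non-cofibrant objects does not change the localization. The same argument applies to $C$ and to $M$ (Proposition 2).
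- The derived adjunction is the composite
$$\operatorname{uq}C\ \rightleftarrows\ \operatorname{uq}M^f\ \simeq\ \operatorname{uq}M\ \simeq\ \operatorname{uq}M^c\ \rightleftarrows\ \operatorname{uq}D. \tag{$\dagger$}$$
The two outer adjunctions come from ordinary adjunctions that preserve all weak equivalences.

Thus one short argument proves both (1), which the earlier proofs need as a preliminary, and the theorem itself. We compute no mapping spaces. We use no calculus of fractions, Segal spaces, model structures on diagram categories, or theorems on localizing fibrations. No result about the localization of a model category is quoted.

The collage is taken from [MG16] and [H20]. Lemma 1 adapts the classical hypercover argument, familiar from André–Quillen homology [Q70], where one simplicial resolution computes homology over a category of free algebras. Related cofinality statements, for categories of replacements of an object, appear in [DK80, §6]. The Kan extension property in Proposition 2 is close to results of [C19, §7.5]. There it is a consequence of the theory; here it is proved directly and is the starting point.

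## 2. Standard facts

We use five general facts about quasicategories, none of which mentions model categories. Throughout, $E$ is an arbitrary quasicategory.

**(A) Localization** [H16, Proposition 1.2.1]. For a relative category $A$, let $\operatorname{Fun}^W(A,E)\subset\operatorname{Fun}(A,E)$ be the full subcategory of functors that *invert* weak equivalences, meaning that they send them to equivalences. Restriction along the natural map $\gamma:A\to\operatorname{uq}A$ is an equivalence
$$\operatorname{Fun}(\operatorname{uq}A,E)\xrightarrow{\ \simeq\ }\operatorname{Fun}^W(A,E).$$
This universal property is now often taken as the definition of $\operatorname{uq}A$.

**(B) Cofinality** [HTT, Theorem 4.1.3.1 and Proposition 4.1.1.8]. A functor $u:J\to K$ is cofinal if and only if the comma category $k\downarrow u$ is weakly contractible for every $k\in K$. In that case a diagram $K\to E$ has a colimit if and only if its restriction to $J$ does. Likewise, a cocone is a colimit if and only if its restriction is.

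**(C) Diagrams of equivalences** [HTT, Corollary 4.4.4.10]. Let $J$ be weakly contractible, and let $J\to E$ send every morphism to an equivalence. This diagram has a colimit, and a cocone on it is a colimit if and only if all its legs are equivalences.

**(D) Kan extensions** [HTT, Definition 4.3.2.2 and Proposition 4.3.2.15]. Let $A'\subset A$ be a full subcategory, and put $A'_{/a}=A'\times_A A_{/a}$. A functor $\Phi:A\to E$ is *left Kan extended from $A'$ at $a$* if the canonical cocone exhibits $\Phi(a)$ as the colimit of $A'_{/a}\to A'\to E$. Restriction is a trivial Kan fibration

- from the full subcategory of $\operatorname{Fun}(A,E)$ of functors that are left Kan extended from $A'$ at every $a\in A$,
- to the full subcategory of $\operatorname{Fun}(A',E)$ of functors for which $A'_{/a}\to A'\to E$ has a colimit for every $a\in A$.

For $a\in A'$ both conditions are automatic, since $A'_{/a}$ has a terminal object.

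**(E) Adjunctions** [HTT, §5.2.2, especially Propositions 5.2.2.6 and 5.2.2.8]. A functor $u$ is left adjoint to $v$ if and only if some transformation $\mathrm{id}\to vu$ induces equivalences $\operatorname{Map}(ux,y)\to\operatorname{Map}(x,vy)$ for all $x,y$. In particular, it suffices to have a unit and a counit satisfying the triangle identities up to homotopy. Adjunctions compose.

## 3. Resolutions are cofinal

Let $I$ be the category of the ordered sets $[n]=\{0<\dots<n\}$, $n\ge0$, and injective order-preserving maps. A *semisimplicial object* is a functor on $I^{op}$.

Let $\delta^n$ be the semisimplicial set represented by $[n]$, and let $\partial\delta^n$ be obtained by deleting its top simplex. Every inclusion of semisimplicial sets is built by attaching copies of $\delta^n$ along $\partial\delta^n$, in order of dimension.

For a semisimplicial set $S$, let $\operatorname{el}(S)$ be its category of simplices. A morphism $\tau\to\sigma$ in this category is a morphism $\theta$ of $I$ with $\theta^*\sigma=\tau$.

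**Lemma 1.** *Let $q:x_0\to x$ be a trivial fibration in a model category $C$, with $x_0$ cofibrant. Then $q$ is the degree-zero term of a cofinal functor*
$$x_\bullet:I^{op}\to C^c_{/x}$$
*such that every $x_n\to x$ is a weak equivalence. Moreover, $I$ is weakly contractible.*

**Proof.** *Construction.* Suppose $x_\bullet$ is defined in degrees less than $n$. Let $m_n$ be the limit in $C_{/x}$ of the objects $x_k$, indexed by the proper faces $\theta:[k]\to[n]$. This is a finite limit, and $m_0=x$. Choose a trivial fibration $x_n\to m_n$ with $x_n$ cofibrant, taking $q$ when $n=0$. The projections of the limit give maps $\theta^*:x_n\to m_n\to x_k$, which extend the functor to degree $n$.

*A lifting property.* For $b\in C_{/x}$, consider the semisimplicial set
$$S(b)=\operatorname{Hom}_{C_{/x}}(b,x_\bullet).$$
A map $\delta^n\to S(b)$ is a map $b\to x_n$ over $x$. A map $\partial\delta^n\to S(b)$ is a map $b\to m_n$ over $x$.

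Let $a\to b$ be a cofibration over $x$. A lifting problem for $\partial\delta^n\subset\delta^n$ against $S(b)\to S(a)$ is then a lifting problem for $a\to b$ against the trivial fibration $x_n\to m_n$, so it has a solution. Attaching simplices, we obtain:

> $(*)$ For every cofibration $a\to b$ over $x$, the map $S(b)\to S(a)$ has the right lifting property against all inclusions of semisimplicial sets.

*Weak equivalences.* Apply $(*)$ to $\varnothing\subset\delta^n$. It says that every map $a\to x_n$ over $x$ extends to a map $b\to x_n$ over $x$. So $x_n\to x$ has the right lifting property against all cofibrations, and is a trivial fibration.

*Cofinality.* Fix $c\in C^c_{/x}$ and put $S=S(c)$. The comma category $c\downarrow x_\bullet$ is $\operatorname{el}(S)^{op}$, so we must show that $\operatorname{el}(S)$ is weakly contractible.

Let $S^{\triangleright}\supset S$ be the cone on $S$. It has one new vertex $v$ and, for each $n$-simplex $\sigma$ of $S$, one new $(n+1)$-simplex $\sigma v$. The faces are
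$$d_{n+1}(\sigma v)=\sigma,\qquad d_i(\sigma v)=(d_i\sigma)v\quad(i\le n),$$
where $(d_0\sigma)v$ means $v$ if $n=0$.

Apply $(*)$ to the cofibration $\varnothing\to c$. Since $S(\varnothing)$ is the terminal semisimplicial set, the identity of $S$ extends to a retraction $\rho:S^{\triangleright}\to S$. The inclusions of the base and of the last vertex of $\sigma v$ give morphisms
$$\sigma\longrightarrow\rho(\sigma v)\longleftarrow\rho(v)$$
in $\operatorname{el}(S)$. They are natural in $\sigma$, where the middle functor extends each $\theta$ by sending the new last vertex to the new last vertex. So two natural transformations connect the identity of $\operatorname{el}(S)$ to a constant functor, and $\operatorname{el}(S)$ is weakly contractible.

Finally, for $c=\varnothing$ we have $\operatorname{el}(S)=I$. ∎

## 4. Deleting the non-cofibrant objects

**Proposition 2.** *Let $A$ be a relative category containing a model category $C$ as a full subcategory. Assume that*

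- *(i) every morphism of $A$ with target in $C$ has source in $C$;*
- *(ii) the weak equivalences of $A$ with source in $C$ are exactly the weak equivalences of $C$.*

*Let $A'\subset A$ be the full relative subcategory obtained by deleting the non-cofibrant objects of $C$. Then $\operatorname{uq}A'\to\operatorname{uq}A$ is an equivalence.*

**Proof.** By (A), it suffices to show that restriction
$$\operatorname{Fun}^W(A,E)\to\operatorname{Fun}^W(A',E)$$
is an equivalence for every quasicategory $E$. We show that left Kan extension is its inverse.

Let $H\in\operatorname{Fun}^W(A',E)$ and $x\in C$. By (i), $A'_{/x}=C^c_{/x}$. Take any trivial fibration $q:x_0\to x$ with $x_0$ cofibrant, and extend it to $x_\bullet$ as in Lemma 1. By two-out-of-three, all structure maps of $x_\bullet$ are weak equivalences. Hence $H(x_\bullet)$ is a diagram of equivalences indexed by a weakly contractible category. Facts (B) and (C) now give two conclusions.

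- **(a)** The diagram $A'_{/x}\to A'\xrightarrow{H}E$ has a colimit.
- **(b)** An extension $\Phi:A\to E$ of $H$ is left Kan extended from $A'$ at $x$ if and only if $\Phi(q)$ is an equivalence.

For (b), note that each leg $\Phi(x_n)\to\Phi(x)$ is an equivalence $H(x_n)\to H(x_0)$ followed by $\Phi(q)$.

Let $\mathcal K\subset\operatorname{Fun}(A,E)$ be the full subcategory of functors that are left Kan extended from $A'$ at every object and whose restriction to $A'$ inverts weak equivalences. By (a) and (D), restriction $\mathcal K\to\operatorname{Fun}^W(A',E)$ is a trivial Kan fibration. By (b), $\operatorname{Fun}^W(A,E)\subset\mathcal K$. It remains to prove the reverse inclusion.

Let $\Phi\in\mathcal K$, and let $w:x\to y$ be a weak equivalence of $A$. If $x\notin C$, then $w$ lies in $A'$ by (i), so $\Phi$ inverts it. Otherwise $w$ is a weak equivalence of $C$ by (ii). Choose trivial fibrations $q:x_0\to x$ and $q':y_0\to y$ with cofibrant sources. Lifting gives a map $w_0:x_0\to y_0$ with
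$$q'w_0=wq.$$
By two-out-of-three, $w_0$ is a weak equivalence. It lies in $A'$, so $\Phi$ inverts it. By (b), $\Phi$ also inverts $q$ and $q'$. Hence $\Phi$ inverts $w$. ∎

Replacing $A$ and $E$ by their opposites proves the dual statement, in which the non-fibrant objects are deleted.

## 5. Proof of the theorem

**Step 1: the equivalences.** Proposition 2 applies to the inclusions
$$C^c\subset C,\qquad M^c\subset M,\qquad M^{cf}\subset M^f.$$
Its dual, for the model category $D$, applies to
$$D^f\subset D,\qquad M^f\subset M.$$
All five inclusions therefore induce equivalences of underlying quasicategories. This proves (1) and (3).

**Step 2: two formal adjunctions.** Suppose $u\dashv v$ is an ordinary adjunction between relative categories, and both functors preserve weak equivalences. Then $\operatorname{uq}(u)\dashv\operatorname{uq}(v)$.

Indeed, let $\alpha:s\to t$ be any natural transformation between functors that preserve weak equivalences. By (A), there is a transformation $\bar\alpha:\operatorname{uq}(s)\to\operatorname{uq}(t)$ with $\bar\alpha\gamma\simeq\gamma\alpha$, unique up to homotopy. By uniqueness, $\alpha\mapsto\bar\alpha$ respects identities, composition and whiskering up to homotopy. It therefore preserves the triangle identities, and (E) applies.

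By the definition of the collage, we have two ordinary adjunctions.

- The inclusion $D\subset M^c$ has a left adjoint $\ell$, which is $F^c$ on $C^c$ and the identity on $D$.
- The inclusion $C\subset M^f$ has a right adjoint $r$, which is the identity on $C$ and $G^f$ on $D^f$.

Every weak equivalence of $M$ lies in $C$ or in $D$, so $\ell$ and $r$ preserve weak equivalences. Both adjunctions therefore pass to underlying quasicategories.

Combining this with Step 1, the inclusion $\operatorname{uq}D\subset\operatorname{uq}M$ has a left adjoint $\lambda$ whose restriction along $\operatorname{uq}M^c\to\operatorname{uq}M$ is equivalent to $\operatorname{uq}(\ell)$. Likewise, the inclusion $\operatorname{uq}C\subset\operatorname{uq}M$ has a right adjoint $\mu$ whose restriction to $\operatorname{uq}M^f$ is equivalent to $\operatorname{uq}(r)$. Composing these adjunctions gives $(\dagger)$:
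$$\mathbb LF:=\lambda|_{\operatorname{uq}C}\quad\dashv\quad\mathbb RG:=\mu|_{\operatorname{uq}D}.$$
Since $\ell|_{C^c}=F^c$ and $r|_{D^f}=G^f$, we have
$$\mathbb LF|_{\operatorname{uq}C^c}\simeq\operatorname{uq}(F^c),\qquad \mathbb RG|_{\operatorname{uq}D^f}\simeq\operatorname{uq}(G^f).$$

**Step 3: this adjunction is $p$.** The map $p$ is an inner fibration, since it goes from a quasicategory to the nerve of a category. By the dual of [HTT, Proposition 2.4.4.3], an edge $x\to y$ over $0\to1$ is $p$-cocartesian exactly when
$$\operatorname{Map}(y,z)\to\operatorname{Map}(x,z)$$
is an equivalence for every $z$ in the fiber $\operatorname{uq}D$.

For $x\in\operatorname{uq}C$, the unit $x\to\lambda x$ has this property by (E). Thus $p$ is a cocartesian fibration, and the unit transformation exhibits $\mathbb LF$ as its associated functor. Dually, the counits $\mu y\to y$ show that $p$ is a cartesian fibration with associated functor $\mathbb RG$. This proves (2). ∎

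## 6. Two remarks

**The unit is the usual derived unit.** Let $x\in C$ be cofibrant, and let $Fx\to y$ be a weak equivalence with $y$ fibrant. The tautological morphisms $x\to Fx$ and $Gy\to y$ of $M$ are components of the unit of $\ell$ and the counit of $r$. In $\operatorname{uq}M$ they are therefore cocartesian and cartesian, respectively. The cocartesian edge $x\to Fx\to y$ factors in $M$ as
$$x\to GFx\to Gy\to y.$$
Hence the unit of $\mathbb LF\dashv\mathbb RG$ at $x$ is represented by $x\to GFx\to Gy$, as in Quillen's derived adjunction.

**Only half of each model structure is used.** In $C$, the proof uses only:

- finite limits and an initial object;
- the two-out-of-three property;
- one weak factorization system whose right class consists of weak equivalences.

The cofibrant objects are defined by the left class of that system. In $D$, the proof uses the dual data. The theorem therefore holds, with the same proof, for any adjunction between such relative categories for which $F^c$ and $G^f$ preserve weak equivalences.
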